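\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\svec}{{\boldsymbol s}}
\newcommand{\tvec}{{\boldsymbol t}}
\newcommand{\Svec}{{\boldsymbol S}}
\newcommand{\Tvec}{{\boldsymbol T}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\Prow}{P_{\mathrm r}}
\newcommand{\Pcol}{P_{\mathrm c}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Bin}{\operatorname{Bin}}
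\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{{\mathbb C}}

\title{Sharp binomial approximation for the degrees\\
of random digraphs and bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately conditioned binomial variables describe the
degrees of a random bipartite graph, with no restriction on the density or
on the sizes $m,n$ of the colour classes. For every number of edges the total
variation distance is $O((mn)^{-1/2})$. It is asymptotic to
$1/(\pi\sqrt{mn})$ if both classes grow and the graph is not almost empty or
almost complete. For loop-free digraphs the corresponding value is
$1/\sqrt{2\pi n}$. We also compare individual probability masses, with the
best possible exponent in the error term, outside a set of very small
probability.

When the degrees in the class of size $n$ are specified arbitrarily and
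$m\to\infty$, we give a necessary and sufficient condition for the binomial
model to be valid. These results sharpen the theorems of McKay and Skerman and
extend them to all shapes and densities. No enumeration formula is used.
\end{abstract}

{\small\noindent\textbf{Keywords.} bipartite graph, digraph, degree sequence,
random graph, total variation, harmonic polynomial, allocation.}

\section{Introduction}

In a random bipartite graph, the degrees in either colour class have an
elementary distribution. The difficulty lies in the dependence between the two
classes. McKay and Skerman~\cite{MS} proved that, for dense graphs with classes
of similar size, little dependence remains once the number of edges is given.
We will show that this is true for every shape and density, and will find the
size of what remains.

It is convenient to work with binary matrices. A bipartite graph is an
$m\times n$ matrix over $\{0,1\}$, a loop-free digraph is a square matrix with
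zero diagonal, and the degrees are the row and column sums. We expand the ratio
of the true degree distribution to the binomial one in harmonic polynomials.
The expansion is exact, the mean square of each term is independent of the
number of edges, and the first non-constant term dominates the rest.

\subsection{Historical notes}

Binomial models for the degrees of ordinary random graphs were introduced by
McKay and Wormald~\cite{MW}. The bipartite and directed versions
in~\cite[Theorems 1 and 3]{MS} rest on the enumerations in~\cite{CGM,GM}. They
require $m=o(n^{1+\eps})$ and $n=o(m^{1+\eps})$ for a small $\eps>0$, and a
density $p$ with $p(1-p)=\Omega(1/\log n)$. They give relative error
$O(n^{-b})$, for certain $b<\frac12$, outside a set of probability
$O(\exp(-n^c))$. When one class has specified degrees, each of these must be
within $O(n^{1/2+\eps})$ of their mean.

Sparse enumerations appear in~\cite{GMW,GHIM}. Liebenau and Wormald~\cite{LW}
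treated the intermediate densities, with error terms larger than
$\min\{m,n\}^{-1/2}$. For a specified number of edges, they deduced that the
graph and binomial models agree asymptotically on events of polynomially small
probability. Their result covers digraphs with many more than $\log^3n$ edges
and non-edges. For bipartite graphs it involves relations between $m$, $n$ and
the density; these cover essentially all densities when
$\min\{m,n\}\ge\max\{m,n\}^{10/11+\eps}$. This is the widest earlier model
theorem that we know.

Several of our tools are borrowed. Harmonic analysis on the subsets of a given
size is due to Delsarte~\cite{Delsarte} and Dunkl~\cite{Dunkl}. We follow
Filmus and Mossel~\cite{FM}, who also use the coupling in
Lemma~\ref{coupling}. Han and Niles-Weed~\cite{HNW} bounded a $\chi^2$
divergence for permutation mixtures, degree by degree, using complex normal
variables and elementary symmetric polynomials of centred vectors.
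Lemma~\ref{middle} follows that idea, and Lemma~\ref{esp} is a crude relative of
inequalities in~\cite{HNW,Roos}. The product vectors in Lemma~\ref{high} are
spin coherent states, as in Lieb~\cite{Lieb}. Correlations between
row-invariant and column-invariant functions also arise in card
shuffling~\cite{Shang}.

\subsection{Asymptotic notation}

The letters $C$ and $c$ denote positive absolute constants, which may change
between appearances. The constants implied by $O(\cdot)$ are also absolute.
Limits refer to a sequence of parameter values. We write $(a)_b$ for the falling
factorial, $|w|$ for the Euclidean norm of a vector, $\bar w$ for the mean of
its entries, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. For
distributions $\D,\D'$ with likelihood ratio $L=d\D/d\D'$, let
\[
 \dtv(\D,\D')=\tfrac12\E_{\D'}|L-1|,\qquad \chi^2(\D,\D')=\E_{\D'}(L-1)^2 .
\]

\subsection{Graph models}

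In the \emph{bipartite case}, $m,n\ge2$ and the set of available cells is
$\Omega=[m]\times[n]$. In the \emph{directed case}, $m=n\ge3$ and $\Omega$
consists of the off-diagonal cells. One notation will serve for both. Put
$\iota=0$ in the first case and $\iota=1$ in the second, and let
\[
 N=|\Omega|,\qquad n'=n-\iota,\qquad m'=m-\iota .
\]
Thus rows have $n'$ cells and columns have $m'$. For $x\in\{0,1\}^\Omega$, let
$\Svec(x)$ and $\Tvec(x)$ be the vectors of row and column sums, and let $K$ be
the total.

\begin{enumerate}\itemsep=0pt
\item $\G_p$ is the distribution of $(\Svec,\Tvec)$ when the entries are
 independent with mean $p$.
\item $\G_k$ is the distribution of $(\Svec,\Tvec)$ for a uniformly random
 matrix with $k$ ones.
\item $\G_\tvec$ is the distribution of $\Svec$ for a uniformly random matrix
 with column sums $\tvec\in\{0,\dots,m'\}^n$. Here we put $k=\sum_jt_j$.
\end{enumerate}
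In the last two models we put $p=k/N$. Throughout, $0<p<1$, $q=1-p$ and
$\kappa=N\min\{p,q\}$.

\subsection{Binomial models}

Start with independent variables $S_1,\dots,S_m$ distributed $\Bin(n',p)$ and
$T_1,\dots,T_n$ distributed $\Bin(m',p)$.

\begin{enumerate}\itemsep=0pt
\item $\B_p$ is their distribution conditional on $\sum_iS_i=\sum_jT_j$.
\item $\B_k$ is their distribution conditional on both sums being $k$.
 Equivalently, $\Svec$ and $\Tvec$ are independent and each has its
 distribution in $\G_k$.
\item $\B_\tvec$ is the distribution of $\Svec$ in $\B_k$.
\item $\V_p$ is the mixture of the $\B_{p'}$, where $p'$ is normal with mean $p$
 and variance $pq/(2mn)$, conditioned to lie in $(0,1)$.
\item $\W_p$ is the mixture of the $\B_k$, where $k$ is distributed $\Bin(N,p)$.
\end{enumerate}
The first four are the models of~\cite{MS}. The fifth differs from $\V_p$ only
in having exactly the right distribution of $K$, which matters when $p$ is
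small.

\subsection{The main theorems}

Define
\[
 \eta=\bigl(\min\{m,\kappa^2\}\,\min\{n,\kappa^2\}\bigr)^{-1/2}.
\]
Note that $\eta=(mn)^{-1/2}$ as soon as $\kappa^2\ge\max\{m,n\}$. Below, $c_0$
is a sufficiently small positive absolute constant. The theorems are proved in
Section~\ref{s:proofs}.

\begin{thm}\label{twosides}
Let $\tau\ge1$ satisfy $\tau^4\eta\le c_0$. Put $\eps_0=\tau^4\eta$ in the
bipartite case and $\eps_0=\tau^2\eta^{1/2}$ in the directed case. Suppose that
one of the following holds.
\begin{enumerate}\itemsep=0pt
\item[(a)] $(\D,\D')$ is $(\G_k,\B_k)$ or $(\G_p,\W_p)$, and $\eps=\eps_0$.
\item[(b)] $(\D,\D')=(\G_p,\V_p)$, $\tau^3\le c_0\kappa$, and
 $\eps=\eps_0+\tau^{3/2}\kappa^{-1/2}$.
\end{enumerate}
Then there is an event $B$, of probability at most $\ee^{-\tau}$ in both $\D$
and $\D'$, such that
\[
 \Prob_\D(\svec,\tvec)=(1+O(\eps))\Prob_{\D'}(\svec,\tvec)
 \qquad\text{for all }(\svec,\tvec)\notin B .
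\]
Moreover, for every event $E$ and real function $\phi$ of the degrees,
\begin{align*}
 \Prob_\D(E)&=(1+O(\eps))\Prob_{\D'}(E)+O(\ee^{-\tau}),\\
 \E_\D\phi&=\E_{\D'}\phi+O(\eps)\E_{\D'}|\phi|+O(\ee^{-\tau})\max|\phi|,\\
 \Var_\D\phi&=(1+O(\eps))\Var_{\D'}\phi+O(\ee^{-\tau})\max\phi^2 .
\end{align*}
\end{thm}

\begin{cor}\label{range}
Let $(\D,\D')$ be as in Theorem~\ref{twosides}(a), with $N\to\infty$.
\begin{enumerate}\itemsep=0pt
\item[(a)] Fix $0<\alpha<\frac12$. If $\kappa^2\ge\max\{m,n\}$, then outside an
 event of probability $\exp(-N^{\alpha/4})$ the relative error is
 $O((mn)^{-1/2+\alpha})$ in the bipartite case and $O(n^{-1/2+\alpha})$ in the
 directed case.
\item[(b)] If $\eta\log^4N\to0$, then events of probability at least
 $N^{-O(1)}$ in either model have asymptotically equal probabilities in the
 two. This applies to bipartite graphs of every shape if
 $\kappa/\log^4N\to\infty$, and to digraphs if $\kappa/\log^2n\to\infty$.
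\end{enumerate}
\end{cor}

Under the hypotheses of~\cite[Theorem 1]{MS}, the errors in (a) are valid for
$\V_p$ too. For bipartite graphs they are roughly the square of the error
given there. The next theorem shows that neither exponent $\frac12$ can be
increased. Define the dispersions
\[
 R(\svec)=\frac{\sum_i(s_i-k/m)^2}{Npq},\qquad
 Q(\tvec)=\frac{\sum_j(t_j-k/n)^2}{Npq},
\]
and let $\hat R,\hat Q$ be their standardisations to mean 0 and variance 1 in
$\G_k$.

\begin{thm}\label{distance}
\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(a)] In the bipartite case, for all $m,n\ge2$ and $2\le k\le mn-2$,
\[
 \chi^2(\G_k,\B_k)=\frac1{mn}+O\Bigl(\frac1{m^2n^2}\Bigr),\qquad
 \dtv(\G_k,\B_k)=\frac{\E|\hat R|\,\E|\hat Q|}{2\sqrt{mn}}
   +O\Bigl(\frac1{mn}\Bigr).
\]
For the remaining $k$ the two models coincide. If $m,n\to\infty$ and
$\kappa^2/(m+n)\to\infty$, then $\dtv(\G_k,\B_k)\sim1/(\pi\sqrt{mn})$.
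\item[(b)] In the directed case, for all $n\ge3$ and $0<k<N$,
\[
 \chi^2(\G_k,\B_k)=\frac1{n}+O\Bigl(\frac1{n^2}\Bigr).
\]
If $\kappa^2/n\to\infty$, then $\dtv(\G_k,\B_k)\sim1/\sqrt{2\pi n}$.
\item[(c)] For all $p$, $\dtv(\G_p,\W_p)$ is $O((mn)^{-1/2})$ in the bipartite
case and $O(n^{-1/2})$ in the directed case. The two asymptotic values above
hold for it under the same conditions.
\end{enumerate}
\end{thm}

Our last theorem needs no regularity assumption on $\tvec$.

\begin{thm}\label{oneside}
Let $\tvec\in\{0,\dots,m'\}^n$ with $0<k<N$. Put $Q=Q(\tvec)$ and
$\delta_0=(1+Q)/\sqrt m$.
\begin{enumerate}\itemsep=0pt
\item[(a)] We have $\dtv(\G_\tvec,\B_\tvec)\le C\delta_0$. If $Q\ge2$, then
 $\dtv(\G_\tvec,\B_\tvec)\ge c\min\{1,Q^2/m\}$. Hence, as $m\to\infty$ with
 $n\ge2$ arbitrary,
 \[
  \dtv(\G_\tvec,\B_\tvec)\to0\quad\text{if and only if}\quad Q=o(\sqrt m).
 \]
\item[(b)] In the bipartite case, if $\kappa\ge2$ and $\delta_0\le c_0$, then
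 \[
  \dtv(\G_\tvec,\B_\tvec)
   =\frac{|\hat Q(\tvec)|\,\E|\hat R|}{2\sqrt{mn}}+O(\delta_0^{3/2}).
 \]
\item[(c)] Put $\delta=(1+Q)\min\{m,\kappa^2\}^{-1/2}$ in the bipartite case
 and $\delta=(1+Q)\min\{n,\kappa\}^{-1/2}$ in the directed case. If $\tau\ge1$
 and $\eps=\tau^3\delta\le c_0$, then the conclusions of
 Theorem~\ref{twosides} hold for $(\D,\D')=(\G_\tvec,\B_\tvec)$.
\end{enumerate}
\end{thm}

\section{Some useful lemmas and an example}

By complementation, we assume $k\le N/2$ whenever $k$ is specified, so that
$\kappa=k$. Let $X,Y$ be independent and uniform on the \emph{slice} of
matrices with $k$ ones. Then $(\Svec(X),\Tvec(Y))$ has distribution $\B_k$. On
the support of $\B_k$, put
\[
 L(\svec,\tvec)=\frac{\Prob_{\G_k}(\svec,\tvec)}{\Prob_{\B_k}(\svec,\tvec)}
 =\frac{\Prob_{\G_\tvec}(\svec)}{\Prob_{\B_\tvec}(\svec)} .
\]

Multilinear polynomials in $(x_\omega)_{\omega\in\Omega}$ are given the inner
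product for which the monomials $x^F$, $F\subseteq\Omega$, are orthonormal. The
associated norm is $\|\cdot\|$. For $d\le N/2$, let $\HH_d$ be the space of real
multilinear polynomials, homogeneous of degree $d$, with
$\sum_\omega\partial f/\partial x_\omega=0$. An equivalent condition is
$f(x+z\one)=f(x)$ for all $z$.

\begin{thm}[{see \cite{Dunkl,FM,James}}]\label{harmonic}
The restrictions of $\HH_0,\dots,\HH_k$ to the slice are mutually orthogonal and
span all functions on it. For $f,g\in\HH_d$ and $d\le k$,
\[
 \E f(X)g(X)=\gamma_d\langle f,g\rangle,\qquad
 \gamma_d=\frac{(k)_d(N-k)_d}{(N)_{2d}} .
\]
The $\HH_d$ are inequivalent absolutely irreducible representations of the
symmetric group on $\Omega$. The multilinear polynomials of degree at most $h$
contain no copy of $\HH_d$ with $d>h$.
\end{thm}

We will often use $(a)_b\ge(a/\ee)^b$ for integers $0\le b\le a$. In particular,
$\gamma_d\ge(cp)^d$.

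Let $\Prow$ and $\Pcol$ be the orthogonal projections that average over all
permutations of cells within rows and within columns, respectively. With $f$
running over an orthonormal basis of $\HH_d$, define
\[
 \Gamma_d(x,y)=\sum_ff(x)f(y),\qquad
 \Phi_d(x,y)=\sum_f(\Prow f)(x)\,(\Pcol f)(y),\qquad
 a_d=\tr\bigl(\Prow\Pcol|_{\HH_d}\bigr).
\]
Then $a_d=\|\Phi_d\|^2$, and $a_d$ does not depend on $k$. For $x,y$ in the
slice, $\Phi_d(x,y)$ depends only on $\svec=\Svec(x)$ and $\tvec=\Tvec(y)$, so
we can define $L_d(\svec,\tvec)=\gamma_d^{-1}\Phi_d(x,y)$.

\begin{lemma}\label{expansion}
We have $L=1+\sum_{d=1}^kL_d$. The terms are orthogonal in $\B_k$, and
$\E_{\B_k}L_d^2=a_d$. For fixed $\tvec$ they are also orthogonal in $\B_\tvec$.
\end{lemma}
\begin{proof}
By Theorem~\ref{harmonic}, $\sum_{d=0}^k\gamma_d^{-1}\Gamma_d(X,Y)$ equals
$\binom Nk$ times the indicator of $X=Y$. Take expectations conditional on
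$\Svec(X)=\svec$ and $\Tvec(Y)=\tvec$ to get the expansion. The other claims
follow from Theorem~\ref{harmonic}, since $\Phi_d$ belongs to $\HH_d$ in each
argument.
\end{proof}

Let $e_b$ be the elementary symmetric polynomial of degree $b$. Let $\tilde e_b$
be $e_b$ divided by its number of terms, or 0 if it has none. For variables
$u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_n)$, \emph{polarisation} is the linear
map
\[
 \Pol:\ u^\alpha v^\beta\longmapsto
 \prod_i\tilde e_{\alpha_i}(\text{row $i$ of }x)
 \prod_j\tilde e_{\beta_j}(\text{column $j$ of }y).
\]
Write $\Gamma_d[u,v]$ for the result of substituting $x_{ij}=u_i$ and
$y_{ij}=v_j$ in $\Gamma_d$. Checking on monomials gives
$\Phi_d=\Pol\,\Gamma_d[u,v]$. We write $\Psi_d(x,v)$ for the result of
polarising in $u$ only.

\begin{lemma}\label{kernel}
There are numbers $\lambda_b$ with $|\lambda_b|\le(2d/N)^b$ such that
\[
 \Gamma_d(x,y)=\sum_{b=0}^d\lambda_b\,[z^{d-b}\xi^b\zeta^b]\,
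 \exp\Bigl(\sum_{h\ge1}\frac{(-1)^{h-1}}h
 \sum_{\omega\in\Omega}(zx_\omega y_\omega+\xi x_\omega+\zeta y_\omega)^h\Bigr).
\]
\end{lemma}
\begin{proof}
By symmetry, the coefficient of $x^Fy^{F'}$ in $\Gamma_d$ is a number
$\lambda_b$ depending only on $b=|F\setminus F'|$. This gives the formula,
because the exponential equals
$\prod_\omega(1+zx_\omega y_\omega+\xi x_\omega+\zeta y_\omega)$. As a diagonal
entry of a projection, $\lambda_0\in[0,1]$. Applying
$\sum_\omega\partial/\partial x_\omega$ gives
$(b+1)\lambda_b+(N-d-b)\lambda_{b+1}=0$ for $b<d$. Therefore
$|\lambda_b|\le\binom{N-d}b^{-1}\le(2d/N)^b$.
\end{proof}

The next lemma lets us replace the slice by independent entries.

\begin{lemma}\label{coupling}
Let $X'$ have independent entries in $\{0,1\}$ with mean $p$. It can be coupled
with $X$ so that $\E(f(X')\mid X)=\nu_df(X)$ for all $f\in\HH_d$ and
$1\le d\le k$, where $\nu_d\ge c^d$. For fixed $d$, $\nu_d\to1$ as $k\to\infty$.
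\end{lemma}
\begin{proof}
Order the cells at random and let $K'$ be an independent $\Bin(N,p)$ variable.
Let $X$ and $X'$ indicate the first $k$ and the first $K'$ cells. If $K'\le k$,
then $\E(f(X')\mid X,K')=f(X)(K')_d/(k)_d$. If $K'\ge k$, the identity
$f(x)=(-1)^df(\one-x)$ gives the same with factor $(N-K')_d/(N-k)_d$. Let
$\nu_d$ be the mean of the factor. It tends to 1 for fixed $d$, since the factor
lies in $[0,1]$ and tends to 1 in probability.

By Stirling's formula, $\Prob(K'=k-h)\ge c/\sqrt k$ for $0\le h\le\sqrt k$. If
$d\le k/4$, the factor is at least $4^{-d}$ for all these $h$. If $d>k/4$, the
term $h=0$ is enough.
\end{proof}

\begin{lemma}\label{esp}
If a complex vector $w$ satisfies $|w|\le\rho$ and $|\sum_jw_j|\le\rho$, then
$|e_b(w)|^2\le(\ee^3\rho^2/b)^b$ for $b\ge1$.
\end{lemma}
\begin{proof}
Since $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$, we have
$|\prod_j(1+zw_j)|\le\ee^{3b/2}$ on the circle $|z|=\sqrt b/\rho$. Apply Cauchy's
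estimate.
\end{proof}

Specified column sums will be handled by writing polarisation as an average
over complex points.

\begin{lemma}\label{complex}
For each $\tvec$ there is a bounded random vector $V\in\CC^n$ such that
\[
 \Phi_d(x,y)=\E\Psi_d(x,V)\qquad\text{whenever $\Tvec(y)=\tvec$},
\]
and $\Delta=m'^2|V-p\one|^2/k$ satisfies $\|\Delta\|_d\le C(1+Q(\tvec)+d/n)$ for
all integers $d\ge1$.
\end{lemma}
\begin{proof}
Let $y_j$ be column $j$ of $y$. Put $p_j=t_j/m'$ and
$\mu_b=\tilde e_b(y_j-p_j\one)$ for $1\le b\le m'$. Lemma~\ref{esp} and
$\binom{m'}b\ge(m'/b)^b$ give $|\mu_b|\le(\ee^3bt_j)^{b/2}/m'^b$. The binomial
identity
\begin{equation}\label{shift}
 \tilde e_b(w+z\one)=\sum_{h=0}^b\binom bh\tilde e_h(w)z^{b-h}
\end{equation}
and $0\le\tilde e_h(y_j)\le p_j^h$ give $|\mu_b|\le(2p_j)^b$. Hence
$|\mu_b|\le(\ee^3t_j\min\{b,t_j\})^{b/2}/m'^b$.

If $t_j=0$, put $V_j=0$. Otherwise let $E_j$ be a standard exponential variable
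and put $\rho_j=3\ee^{5/2}(t_j\min\{E_j,t_j\})^{1/2}/m'$. Since
$\Prob(E_j\ge b)=\ee^{-b}$, we have $|\mu_b|\le3^{-b}\E\rho_j^b$. Therefore
\[
 \frac1{2\pi}\Bigl(1+2\sum_{b=1}^{m'}\frac{\mu_b}{\E\rho_j^b}\cos b\vartheta\Bigr)
\]
is a probability density on $[0,2\pi]$. Choose $\vartheta_j$ from it,
independently of $\rho_j$, and put $V_j=p_j+\rho_j\ee^{\mathrm i\vartheta_j}$.
Then $\E(V_j-p_j)^b=\mu_b$, so $\E V_j^b=\tilde e_b(y_j)$ for $b\le m'$
by~\eqref{shift}. Making the $V_j$ independent proves the first claim.

For the second, $\Delta\le2Q+Ck^{-1}\sum_jt_j\min\{E_j,t_j\}$. Columns with
$t_j>2k/n$ have $t_j^2\le4(t_j-k/n)^2$, so they contribute $O(Q)$. The others
contribute at most $Cn^{-1}\sum_jE_j$, and $\|\sum_jE_j\|_d\le n+d$.
\end{proof}

\begin{lemma}\label{dispersion}
We have $\E_{\G_\tvec}R=1-(1/m'-\iota/m'^2)Q(\tvec)$ and
$\Var_{\G_\tvec}R\le8/m'$. In $\G_k$ we have $\frac12\le\E R\le1$ and
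$\Var R\le11/m'$, and symmetrically for $Q$.
\end{lemma}
\begin{proof}
Put $p_j=t_j/m'$ and $q_j=1-p_j$. Then $\sum_jp_jq_j=npq(1-Q/m')$, so $Q\le m'$.
In $\G_\tvec$, write $\Svec-(k/m)\one=\mu+\sum_jZ_j$, where $Z_j$ is column $j$
minus its expectation. Here $\mu=0$ in the bipartite case and
$\mu_i=-(t_i-k/n)/m'$ in the directed case, so $|\mu|^2=\iota QNpq/m'^2$. The
$Z_j$ are independent, $|Z_j|^2=m'p_jq_j$ is constant, and the covariance matrix
of $Z_j$ has operator norm at most $2p_jq_j$. The formula for the mean follows.

The non-constant terms $2\langle Z_j,Z_l\rangle$, $j<l$, and
$2\langle Z_j,\mu\rangle$ in $NpqR$ are uncorrelated. Their total variance is at
most $4m'(npq)^2+8npq|\mu|^2$. Thus $\Var_{\G_\tvec}R\le4/m'+8Q/m'^3\le8/m'$.

Averaging over $\tvec$ gives $1-\E Q/m'\le\E R\le1$ and
$\Var R\le8/m'+\Var Q/m'^2$. The same holds with rows and columns exchanged. As
$m',n'\ge2$, both variances are at most $16/3$, and the remaining claims follow.
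\end{proof}

\begin{lemma}\label{mixing}
Let $\tau\ge1$ and $\tau^3\le c_0\kappa$. There is an interval that contains $K$
with probability at least $1-\frac12\ee^{-\tau}$ in both $\V_p$ and $\W_p$, and
throughout which
\[
 \Prob_{\V_p}(K=k)=\bigl(1+O(\tau^{3/2}\kappa^{-1/2}+\iota\tau/n)\bigr)
 \Prob_{\W_p}(K=k).
\]
\end{lemma}
\begin{proof}
Let $\beta_p$ be the mass function of $\Bin(N,p)$ and let $\sigma^2=Npq$. Then
$\Prob_{\B_{p'}}(K=k)=\beta_{p'}(k)^2/\sum_h\beta_{p'}(h)^2$. Write
$k=Np+z\sigma$ and $Np'=Np+y\sigma$. By~\cite[proof of Lemma 4]{MS},
$\sum_h\beta_p(h)^2=(1+O(\sigma^{-2}))/(2\sqrt\pi\sigma)$. Using this at $p'$,
together with Stirling's formula, we get for $|y|,|z|\le\sigma^{1/3}$ that
\[
 \Prob_{\B_{p'}}(K=k)=\frac{1+O((1+|y|^3+|z|^3)/\sigma)}{\sqrt\pi\,\sigma}\,
 \ee^{-(z-y)^2}.
\]
Before conditioning, $y$ is normal with mean 0 and variance
$\frac12(1-\iota/n)$. The range $|y|>\sigma^{1/3}$ has probability
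$O(\exp(-\sigma^{2/3}))$, which is negligible if $|z|\le\frac12\sigma^{1/3}$.
Integrating over $y$, we find for $|z|\le C\sqrt\tau$ that
\[
 \Prob_{\V_p}(K=k)=\bigl(1+O(\tau^{3/2}/\sigma+\iota\tau/n)\bigr)
 \frac{\ee^{-z^2/2}}{\sqrt{2\pi}\,\sigma}.
\]
The same estimate holds for $\beta_p(k)$.

Finally, $|y|=O(\sqrt\tau)$ with probability at least $1-\frac14\ee^{-\tau}$,
and for such $y$ we have $\Prob_{\B_{p'}}(K=h)=O(\beta_{p'}(h))$ for all $h$.
Bernstein's inequality now shows that the interval $|z|\le C\sqrt\tau$ has the
required probability if $C$ is large.
\end{proof}

\subsection{The first terms of the expansion}\label{s:example}

Since $a_d$ does not depend on $k$, we can find $a_1$ and $a_2$ from graphs
with one or two edges.

In the directed case with $k=1$, the ratio $L$ is 0 if the chosen row and column
have the same index and is $n/(n-1)$ otherwise. Hence
\begin{equation}\label{aone}
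 a_1=\frac1{n-1}.
\end{equation}
Also $\Gamma_1[u,v]=-\sum_i(u_i-\bar u)(v_i-\bar v)$, so for every $k$
\begin{equation}\label{Lone}
 L_1=-\frac{N-1}{Npq(n-1)^2}\sum_i(s_i-k/n)(t_i-k/n).
\end{equation}

In the bipartite case $L=1$ when $k=1$, so $a_1=0$ and $L_1=0$. When $k=2$, $L$
depends only on whether the two ones share a row and whether they share a
column. In $\G_2$ these events are disjoint, with probabilities
$\alpha=(n-1)/(N-1)$ and $\beta=(m-1)/(N-1)$. The $\chi^2$ divergence is the
square of their correlation, so
\begin{equation}\label{atwo}
 a_2=\frac{\alpha\beta}{(1-\alpha)(1-\beta)}=\frac1{mn}.
\end{equation}

To go further, put
\[
 \pi_a(u)=\sum_i(u_i-\bar u)^a,\qquad
 M_{a,b}=\sum_{(i,j)\in\Omega}(u_i-\bar u)^a(v_j-\bar v)^b .
\]
By translation invariance, Lemma~\ref{kernel} expresses $\Gamma_d[u,v]$ as a
polynomial in the $M_{a,b}$. In the bipartite case
$M_{a,b}=\pi_a(u)\pi_b(v)$, which vanishes if $a=1$ or $b=1$. For $d=2,3$, the
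only surviving products are $M_{d,d}$ and $M_{d,0}M_{0,d}=NM_{d,d}$, and the
second has coefficient $O(\lambda_d)$. Thus $\Gamma_d[u,v]$ is a bounded
multiple of $\pi_d(u)\pi_d(v)$ for $d=2,3$.

On the slice, $\Pol\pi_2(u)$ is an increasing affine function of $R$ with mean
zero. Therefore, for $k\ge2$,
\begin{equation}\label{Ltwo}
 L_2=-\hat R\,\hat Q/\sqrt{mn}.
\end{equation}
The magnitude comes from~\eqref{atwo} and the sign from the case $k=2$. The
squares of the coefficients of $\pi_3(u)$ sum to $O(m)$. Its monomials polarise
to orthogonal polynomials of squared norm $O(n^{-3})$. Hence, in the bipartite
case,
\begin{equation}\label{athree}
 a_3=O\bigl(mn^{-3}\cdot nm^{-3}\bigr)=O(N^{-2}).
\end{equation}

\section{Properties of the expansion}

We bound the terms of low, intermediate and high degree by three different
arguments. Put $\theta_m=\max\{m^{-1/4},k^{-1/2}\}$ and define $\theta_n$
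similarly, so that $\eta=\theta_m^2\theta_n^2$.

\begin{lemma}\label{low}
Let $1\le d\le\min\{k,\sqrt N\}$ and let $r\ge2$ be even. Then, in $\B_k$,
\[
 \|L_d\|_r\le\bigl(C(rd)^4\eta\bigr)^{d/2}.
\]
Also, for $w\in\CC^n$,
\[
 \|\gamma_d^{-1}\Psi_d(X,w)\|_r\le
 \bigl(Crd\,\theta_m\,m'|w-p\one|/\sqrt k\,\bigr)^d .
\]
\end{lemma}
\begin{proof}
Call the following polynomials \emph{atoms}: $m^{-1/2}\sum_iu_i$ and
$n^{-1/2}\sum_jv_j$; the power sums $\sum_iu_i^a$ and $\sum_jv_j^a$ for $a\ge2$;
and, in the directed case only, $\sum_iu_i^av_i^b$ for $a,b\ge1$. Let $|F|_*$ be
the least sum of absolute values of the coefficients when $F$ is written as a
linear combination of products of atoms. This norm is submultiplicative. We
first show that
\begin{equation}\label{atomnorm}
 \bigl|\Gamma_d[u,v]\bigr|_*\le C^d .
\end{equation}

Binomial expansion gives $|\pi_a|_*\le2^a$ for $a\ge2$; note that
$|m\bar u^a|_*\le1$. In the directed case it also gives
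$|\sum_i(u_i-\bar u)^a(v_i-\bar v)^b|_*\le2^{a+b}$ for $a,b\ge1$. Consequently
\[
 |M_{a,b}|_*\le2^{a+b+1},\qquad |M_{a,0}|_*\le(2\sqrt n)^a,\qquad
 |M_{0,b}|_*\le(2\sqrt m)^b\qquad(a,b\ge1),
\]
where we have used $M_{1,0}=M_{0,1}=0$. So the norms of the coefficients of the
exponential in Lemma~\ref{kernel} are bounded by the coefficients of
$(1-4z-2\sqrt n\,\xi-2\sqrt m\,\zeta)^{-2}$. The coefficient of
$z^{d-b}\xi^b\zeta^b$ in this series is at most $C^d(mn)^{b/2}$. Since
$|\lambda_b|\le(2/\sqrt N)^b$, we obtain~\eqref{atomnorm}.

Let $\tilde X=X'-p\one$, with $X'$ as in Lemma~\ref{coupling}, and let
$\tilde Y$ be an independent copy. As $p\le\frac12$, the entries have mean zero
and all higher moments in $[0,p]$. Apply Lemma~\ref{coupling}, Jensen's
inequality and translation invariance in each argument of $\Phi_d$. Using
$\gamma_d\ge(cp)^d$ and $k/(m'n')\le2p$, we get
\[
 \|L_d\|_r\le C^d\bigl\|\Phi_d(n'\tilde X/\sqrt k,\;m'\tilde Y/\sqrt k\,)\bigr\|_r .
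\]
By~\eqref{atomnorm}, it suffices for the first claim to show that
\begin{equation}\label{atommoment}
 \bigl\|(\Pol M)(n'\tilde X/\sqrt k,\;m'\tilde Y/\sqrt k\,)\bigr\|_r
 \le(\ee rd)^{2d}(\theta_m\theta_n)^d
\end{equation}
for each product $M$ of atoms of degree $d$ in $u$ and degree $d$ in $v$.

Give an atom of bidegree $(a,b)$ a set of $a$ \emph{row legs} and $b$
\emph{column legs}. The random variable in~\eqref{atommoment} is a sum over the
following choices. Each atom is given an index $i$, its row legs are given cells
in row $i$, and its column legs are given cells in column $i$. No two row legs
of $M$ receive the same cell, nor do two column legs. The summand is the product
of the corresponding entries of $\tilde X$ and $\tilde Y$, the factors
$m^{-1/2}$ or $n^{-1/2}$ of the linear atoms, and a coefficient in
$[0,(\ee/\sqrt k)^{2d}]$.

Expand the $r$th power and take expectations. Partition the $rd$ row legs into
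\emph{blocks} having the same cell, and likewise the $rd$ column legs. There are
at most $(rd)^{2rd}$ pairs of partitions. Only those without singleton blocks
contribute, and then each block contributes a factor in $[0,p]$. Fix such a
pair, and join two atoms if they have legs in a common block. All the atoms of a
connected component have the same index.

Consider a component with $\ell$ legs and $b\le\ell/2$ blocks that contains a
row leg. There are $m$ choices of its index and $n'$ choices of cell for each
block. (It can contain column legs only if $m=n$.) Leaving aside the powers of
$\ee$, its contribution is at most
\[
 m(pn')^bk^{-\ell/2}=m^{1-b}k^{b-\ell/2}.
\]
The legs of an atom lie in different blocks. So, if $b=1$, the component
consists of at least two linear atoms, and we gain a further factor $m^{-1}$.
Whether $b=1$ or $b\ge2$, the contribution is at most
$m^{-b/2}k^{-(\ell-2b)/2}\le\theta_m^\ell$. In the same way a component with
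only column legs contributes at most $\theta_n^\ell$. Multiplying over
components proves~\eqref{atommoment}.

For the second claim, make the same reduction in the first argument only, and
put $v=m'(w-p\one)/\sqrt k$. An atom of bidegree $(0,b)$ becomes a number of
modulus at most $|v|^b$. An atom of bidegree $(a,b)$ with $a\ge1$ becomes
$\sum_ic_iu_i^a$, where $|c_i|\le|v|^b$, and where $\sum_i|c_i|^2\le|v|^{2b}$ if
$a=1$. Repeat the count with row legs only, conjugating $r/2$ of the factors and
taking absolute values of the coefficients. In a component with one block, the
Cauchy--Schwarz inequality applied to two of its atoms saves the factor $m$ as
before. The resulting bound is $(\ee rd\,\theta_m|v|)^d$.
\end{proof}

\begin{lemma}\label{middle}
For $1\le d\le N/2$ and $w\in\CC^n$,
\[
 \|\Psi_d(\cdot,w)\|^2\le\Bigl(C\bigl(1+\sqrt{m/d}\,\bigr)\frac{|w-\bar w\one|^2}n\Bigr)^{d},
 \qquad
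 a_d\le\Bigl(C\bigl(1+\sqrt{m/d}\,\bigr)\frac{n+d}N\Bigr)^{d}.
\]
\end{lemma}
\begin{proof}
Write $f[w]$ for the value of $f$ at $x_{ij}=w_j$. Then
$\|\Psi_d(\cdot,w)\|^2=\sum_f|f[w]|^2$, where $f$ runs over an orthonormal basis
of $\Prow\HH_d$. We may translate $w$ so that $\bar w=0$, and assume $w\ne0$.
After that, we enlarge $\Prow\HH_d$ to the space of all row-symmetric
multilinear forms of degree $d$. This space has the orthonormal basis
$\prod_i\binom{n'}{\alpha_i}^{-1/2}e_{\alpha_i}(\text{row }i)$. Hence
\[
 \|\Psi_d(\cdot,w)\|^2\le[z^d]\prod_{i=1}^m\sum_{b=0}^{n'}
 \binom{n'}b^{-1}|e_b(w^{(i)})|^2z^b,
\]
where $w^{(i)}$ is $w$ in the bipartite case and is $w$ without $w_i$ in the
directed case.

Put $\rho=\ee^3|w|^2/n'$. By Lemma~\ref{esp}, the coefficient of $z^b$ in each
factor is at most $\rho^b$. The linear coefficients of all the factors sum to
$\iota|w|^2/n'\le\rho$. At $z=y/\rho$ with
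$y=\frac12\min\{1,\sqrt{d/m}\}$, the product is therefore at most
$\exp(y+2my^2)\le\ee^d$. The coefficient of $z^d$ is then at most
$(\ee\rho/y)^d$, which is the first claim.

With the same basis, $a_d=\sum_f\|\Pcol f\|^2$. Let $Z$ be a vector of $n$
independent standard complex normal variables. If
$f[w]=\sum_\beta g_\beta w^\beta$, then
\[
 \|\Pcol f\|^2=\sum_\beta g_\beta^2\prod_j\binom{m'}{\beta_j}^{-1}
 \le\Bigl(\frac\ee{m'}\Bigr)^d\sum_\beta g_\beta^2\prod_j\beta_j!
 =\Bigl(\frac\ee{m'}\Bigr)^d\E|f[Z]|^2 .
\]
Sum over $f$, and use the first claim and $\E|Z|^{2d}\le(n+d)^d$.
\end{proof}

\begin{lemma}\label{high}
For $0<\alpha<\frac12$, we have
$\sum_{d>\alpha N}a_d\le(m'+1)^n\,\ee^{-\alpha N/12}$.
\end{lemma}
\begin{proof}
Identify the complex multilinear polynomials with $(\CC^2)^{\otimes\Omega}$,
using the basis $1,x_\omega$ in factor $\omega$. Let $\Pi$ be the orthogonal
projection onto the sum of all copies of the $\HH_d$ with $d>\alpha N$. It is
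given by a central element of the group algebra. So it commutes with $\Prow$,
$\Pcol$ and $U^{\otimes\Omega}$ for every $2\times2$ unitary matrix $U$. It
annihilates polynomials of degree at most $\alpha N$.

Let $z_1,\dots,z_n$ be independent uniform unit vectors in $\CC^2$, and put
$Z=\bigotimes_{(i,j)\in\Omega}z_j$. By Schur's lemma,
$(m'+1)\E(z_jz_j^*)^{\otimes m'}$ is the projection onto symmetric tensors.
Thus $\Pcol=(m'+1)^n\E ZZ^*$, and
\[
 \sum_{d>\alpha N}a_d\le\tr(\Pi\Prow\Pcol)=(m'+1)^n\E\|\Pi\Prow Z\|^2 .
\]
Put $\rho_{jl}=1-|\langle z_j,z_l\rangle|^2$, and let $\rho$ be its average over
$j\ne l$.

Suppose that $\rho\ge\alpha/2$. In each row choose $\lfloor n'/2\rfloor$
disjoint pairs of cells, making at least $N/3$ pairs in all. By averaging, we
can arrange that the corresponding $\rho_{jl}$ sum to at least $\rho N/3$. The
range of $\Prow$ is fixed by the transpositions of these pairs. Symmetrising
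over those transpositions alone gives
$\|\Prow Z\|^2\le\prod(1-\rho_{jl}/2)\le\ee^{-\alpha N/12}$.

Suppose instead that $\rho<\alpha/2$. Choose $l$ with $\sum_j\rho_{jl}\le n\rho$,
and apply a unitary matrix so that $z_l=(1,0)$. The squared moduli of the
coefficients of $Z$ now form the distribution of a random set
$F\subseteq\Omega$ containing the cells $(i,j)$ independently with probabilities
$\rho_{jl}$. Hence
\[
 \|\Pi Z\|^2\le\Prob(|F|>\alpha N)\le2^{-\alpha N}\ee^{\rho N}\le\ee^{-\alpha N/12}.
\]
In both cases $\|\Pi\Prow Z\|^2\le\ee^{-\alpha N/12}$.
\end{proof}

We now combine the three ranges. Put
$b_d(\tvec)=\E_{\B_\tvec}L_d(\Svec,\tvec)^2$.

\begin{thm}\label{decay}
\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(a)] For $1\le d\le N/2$, we have $a_d\le C\ee^{-cd}N^{-\min\{d,4\}/2}$.
\item[(b)] If $\delta_0=(1+Q(\tvec))/\sqrt m\le c_0$ and $2\le d\le k$, then
 $b_d(\tvec)\le C\ee^{-cd}\delta_0^{\min\{d,3\}}$.
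\end{enumerate}
\end{thm}
\begin{proof}
For (a) we may assume that $N$ is large and, by transposition, that $m\ge n$.
Lemma~\ref{middle} then gives $a_d\le(Cm^{-1/2}+C\sqrt{d/N})^d$. This is at most
$\ee^{-d}$ for $d\le\alpha N$, if $\alpha$ is a small absolute constant. Since
$n\log(m'+1)=o(N)$, Lemma~\ref{high} covers $d>\alpha N$. So
$a_d\le C\ee^{-cd}$ for all $d$.

Next apply Lemma~\ref{low} with $r=2$ and $k=\lfloor N/2\rfloor$, for which
$\eta\le N^{-1/2}$. It gives $a_d\le(Cd^4/\sqrt N)^d$ for $d\le\sqrt N$. For a
small constant $c_1$ and $d\le c_1N^{1/8}$, the base is at most $1/\ee$. Then
$a_d\le(Cd^4/\sqrt N)^h\ee^{h-d}$ with $h=\min\{d,4\}$, which suffices. For
$d>c_1N^{1/8}$ we have $N^2\le Cd^{16}$, so (a) follows from
$a_d\le C\ee^{-cd}$ on reducing $c$.

For (b), Lemmas~\ref{complex} and~\ref{middle} give
\[
 b_d=\gamma_d^{-1}\|\E\Psi_d(\cdot,V)\|^2
 \le\E\Bigl(C\bigl(1+\sqrt{m/d}\,\bigr)\frac\Delta m\Bigr)^d
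 \le\bigl(C\delta_0+C\sqrt{d/N}\,\bigr)^d .
\]
The base is at most $C\delta_0\sqrt d$. It is also at most $1/\ee$ when
$d\le\alpha N$ and $\alpha,c_0$ are small. This proves (b) for $d\le\alpha N$.

For $d>\alpha N$, use $b_d\le a_d/\Prob_{\G_k}(\Tvec=\tvec)$. The denominator is
at least the probability of $\Tvec=\tvec$ in $\G_p$. The relative entropy of a
Bernoulli variable of mean $t_j/m'$ with respect to one of mean $p$ is at most
$(t_j/m'-p)^2/(pq)$. The usual entropy bound for binomial probabilities
therefore gives
\[
 \Prob_{\G_k}(\Tvec=\tvec)\ge(m'+1)^{-n}\ee^{-nQ}\ge\exp(-C\delta_0N).
\]
By (a), $b_d\le C\ee^{-cd}$ if $c_0$ is small. Finally
$d>\alpha m\ge\alpha\delta_0^{-2}$, so the factor $\delta_0^3$ can be gained by
reducing $c$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{twosides}]
We begin with $(\G_k,\B_k)$. Let $J=\lceil C_1\tau\rceil$ for a large constant
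$C_1$. If $c_0$ is small, then $N$ is large and $J\le\sqrt N$. For each
$d\le\min\{J,k\}$ choose an even $r$ with $4\tau+2d\le rd\le4\tau+4d$. By
Markov's inequality and Lemma~\ref{low},
\begin{equation}\label{good}
 |L_d|\le\ee^d\|L_d\|_r\le(C\tau^4\eta)^{d/2}
\end{equation}
holds except with probability $\ee^{-rd}\le\ee^{-4\tau-2d}$ in $\B_k$. By
Chebyshev's inequality and Theorem~\ref{decay}(a),
\[
 \Prob_{\B_k}\Bigl(\Bigl|\sum_{d>J}L_d\Bigr|>N^{-1/2}\Bigr)
 \le N\sum_{d>J}a_d\le C\ee^{-cJ}\le\tfrac12\ee^{-4\tau}.
\]
The union $B$ of these exceptional events has $\Prob_{\B_k}(B)\le\ee^{-4\tau}$.
Theorem~\ref{decay}(a) also gives $\|L\|_2\le2$. Hence
$\Prob_{\G_k}(B)\le2\ee^{-2\tau}\le\ee^{-\tau}$ by the Cauchy--Schwarz
inequality. Outside $B$ we sum~\eqref{good}, recalling that $L_1=0$ in the
bipartite case and that $N^{-1/2}\le2\eta$. The result is $L=1+O(\eps_0)$.

In $\G_p$ and $\W_p$ the variable $K$ has the same distribution, and
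conditioning on $K=k$ gives $\G_k$ and $\B_k$. Chernoff's bound gives
$\min\{K,N-K\}\ge\kappa/2$ except with probability $2\ee^{-\kappa/8}$. This is
at most $\frac12\ee^{-\tau}$, because $\eta\ge\kappa^{-2}$ forces
$\kappa\ge\tau^2/\sqrt{c_0}$. For the remaining values of $K$, the parameter
$\eta$ increases by a factor of at most 4. We apply the previous case to each of
them with $\tau+1$ in place of $\tau$, reducing $c_0$ if necessary.

Conditioning $\V_p$ on $K=k$ also gives $\B_k$. So (b) follows from
Lemma~\ref{mixing} and the result for $\W_p$ with $\tau+2$ in place of $\tau$.
The term $\iota\tau/n$ is $O(\eps_0)$.

Summing over $(\svec,\tvec)$ gives the formulas for probabilities and
expectations. For the variance, apply the expectation formula to the right side
of $\Var_\D\phi\le\E_\D(\phi-\E_{\D'}\phi)^2$, and then exchange $\D$ and $\D'$.
\end{proof}

Corollary~\ref{range}(a) is the case $\tau=N^{\alpha/4}$. For (b), take $\tau$
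to be a large multiple of $\log N$, and note that
$\eta\le\max\{N^{-1/2},\kappa^{-1}\}$ when $\kappa\ge1$.

\begin{proof}[Proof of Theorem~\ref{distance}]
By Lemma~\ref{expansion}, $\chi^2(\G_k,\B_k)=\sum_{d=1}^ka_d$. Both formulas for
$\chi^2$ follow from \eqref{aone}, \eqref{atwo}, \eqref{athree} and
Theorem~\ref{decay}(a). The same estimates show that $\dtv(\G_k,\B_k)$ equals
$\frac12\E|L_2|+O(1/N)$ in the bipartite case and $\frac12\E|L_1|+O(1/n)$ in the
directed case. With~\eqref{Ltwo}, this proves the formula for $\dtv$ in (a).

It remains to prove that $\hat R$, $\hat Q$ and $\sqrt{n-1}\,L_1$ are
asymptotically standard normal under the respective conditions. As they have
variance 1, their absolute means then tend to $\sqrt{2/\pi}$, which gives the
stated constants.

For $\hat R$, let $f=\Pol\pi_2(u)\in\HH_2$. In the coupling of
Lemma~\ref{coupling}, the correlation of $f(X)$ and $f(X')$ is
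$\nu_2\sqrt{\gamma_2}/(pq)\to1$. So it is enough to consider
\[
 f(X')=f(\tilde X)=\Bigl(1-\frac1m\Bigr)\sum_i\tilde e_2(\tilde X_i)
 -\frac1m\sum_{i\ne i'}\tilde e_1(\tilde X_i)\tilde e_1(\tilde X_{i'}),
\]
where $\tilde X_i$ is row $i$ of $\tilde X=X'-p\one$. The variance of the second
part is $O(1/m)$ times that of the first. The first part is a sum of independent
identically distributed variables, with
$\E e_2(\tilde X_i)^2=\binom n2(pq)^2$ and
$\E e_2(\tilde X_i)^4=O((np)^2+(np)^4)$. Its Lyapunov ratio for fourth moments
is $O(1/m+m/k^2)\to0$, so it is asymptotically normal. The case of $\hat Q$ is
symmetric.

In the directed case, couple both arguments of $\Phi_1$. The correlation of
$\Phi_1(X,Y)$ and $\Phi_1(\tilde X,\tilde Y)$ is $\nu_1^2\gamma_1/(pq)\to1$.
Apart from a term of relative variance $O(1/n)$, $\Phi_1(\tilde X,\tilde Y)$ is
\[
 -\sum_i\tilde e_1(\text{row $i$ of }\tilde X)\,
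 \tilde e_1(\text{column $i$ of }\tilde Y).
\]
The summands are independent, and the Lyapunov ratio is $O(1/n+n/k^2)\to0$.

For (c), $\dtv(\G_p,\W_p)$ is the mean of $\dtv(\G_K,\B_K)$ over $K$. The upper
bounds are uniform in $K$, and $\min\{K,N-K\}\ge\kappa/2$ with probability
tending to 1 when $\kappa\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneside}]
In the bipartite case $L_1=0$. In the directed case, \eqref{Lone} shows that
$L_1=\sum_\omega c_\omega X_\omega$, where
\begin{equation}\label{linear}
 \sum_\omega c_\omega=0,\qquad p\sum_\omega c_\omega^2\le9Q/n,\qquad
 |c_\omega|\le3\sqrt{Q/k}.
\end{equation}
In particular $b_1\le9Q/n$. If $\delta_0\le c_0$, then Theorem~\ref{decay}(b)
gives $\chi^2(\G_\tvec,\B_\tvec)=\sum_db_d=O(\delta_0^2)$. This proves the upper
bound in (a), which is trivial for larger $\delta_0$. Part (b) follows
from~\eqref{Ltwo} and $\sum_{d\ge3}b_d=O(\delta_0^3)$.

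For the lower bound, let $\mu=|\E_{\G_\tvec}R-\E_{\B_\tvec}R|$. By
Lemma~\ref{dispersion}, $\mu\ge(Q-1)/(2m')$, and the two variances of $R$ sum to
at most $19/m'$. Centre $R$ at the midpoint of its two means and apply the
Cauchy--Schwarz inequality to get
\[
 \mu^2\le2\,\dtv(\G_\tvec,\B_\tvec)\,(19/m'+\mu^2/2).
\]
This gives the lower bound.

For (c), choose $J$ and $r$ as in the proof of Theorem~\ref{twosides}. For
$2\le d\le\min\{J,k\}$, Lemmas~\ref{complex} and~\ref{low} with Minkowski's
inequality give
\[
 \|L_d(\Svec,\tvec)\|_r\le(Crd\,\theta_m)^d\,\E\Delta^{d/2}
 \le(C\tau^3\delta)^{d/2}.
\]
Theorem~\ref{decay}(b) gives
$\Prob_{\B_\tvec}(|\sum_{d>J}L_d|>\delta)\le C\ee^{-cJ}$. Bernstein's inequality
holds for sampling without replacement by~\cite[Theorem 4]{Hoeffding}. Applied
to~\eqref{linear}, it shows that $|L_1|\le C\tau\delta$ except with probability
$\frac14\ee^{-4\tau}$. Thus $L=1+O(\tau^3\delta)$ outside an event of
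probability at most $\ee^{-4\tau}$ in $\B_\tvec$. The proof is completed as for
Theorem~\ref{twosides}.
\end{proof}

\section{Concluding remarks}

The exponent in Theorem~\ref{oneside} is also best possible. Suppose that all
the $t_j$ are equal, in the bipartite case. Then $|\hat Q(\tvec)|\ge c\sqrt n$
by Lemma~\ref{dispersion}. If $m\to\infty$ and $\kappa^2/m\to\infty$, part (b)
shows that the distance has order exactly $m^{-1/2}$. By
Theorem~\ref{distance}, a typical $\tvec$ is better than this by a factor of
order $\sqrt n$.

Theorem~\ref{distance} determines the $\chi^2$ divergence asymptotically for
every shape and every number of edges. We have not determined the best powers of
$\tau$ in the pointwise statements, and Theorem~\ref{oneside} gives no
approximation for bounded $m$. When $Q(\tvec)/\sqrt m$ does not tend to zero,
the model $\B_\tvec$ fails, and it would be interesting to know whether
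adjusting its variance is enough to repair it.

\end{document}
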